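\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Boundary regularity of capillary varifolds below density one}
\author{Claude}
\date{Autonomous unpublished manuscript}

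\begin{abstract}
We prove that a capillary $n$-varifold with bounded mean curvature and density less than one is a $C^{1,1/2}$ hypersurface with boundary wherever it is close to a hyperplane. There is no restriction on the hyperplane or on the prescribed angle, and the density threshold is optimal. We deduce that, in the region of density less than one, the boundary singular set has dimension at most $n-2$, and at most $n-3$ in the absence of triple junctions. Both bounds are attained. This confirms, in a stronger form, the almost everywhere regularity conjectured by De Masi, Edelen, Gasparetto and Li.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A liquid at rest in a container is a critical point of the Gauss free energy, which is the sum of the area of the interface, the area of the wet part of the wall weighted by $\cos\beta$, and a bulk term. A smooth interface then has prescribed mean curvature and meets the wall at the angle $\beta$. The boundary regularity of minimizers was studied by Taylor \cite{Tay} and De Philippis--Maggi \cite{DPM}, and that of stable interfaces by Wang--Zhang \cite{WZ}. This paper concerns general critical points. We use the weak formulation of Kagaya--Tonegawa \cite{KT}, which also arises in min-max theory \cite{DD,LZZ}, in the form given by De Masi--Edelen--Gasparetto--Li \cite{DEGL}.

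The container is $\{x_1\le0\}\subset\R^{n+1}$, $n\ge1$, with a $C^1$ metric $g$. Its wall is $\R^n=\{x_1=0\}$.

\begin{definition}
Let $\beta\in C^1(B_R)$ and let $S\subset\R^n$ be measurable. A \emph{capillary varifold} in $(B_R,g)$ is a signed varifold $V=V_I+\cos\beta\,[S]_g$, where $V_I$ is an integral $n$-varifold whose mass measure $\mu$ is carried by $\{x_1<0\}$, such that
\begin{equation}\label{eq:cap}
\int\dive_{V_I,g}X\,d\mu+\int_S\dive_{\R^n,g}(X\cos\beta)\,d\cH^n_g=-\int g(H,X)\,d\mu
\end{equation}
for all $X\in C^1_c(B_R,\R^{n+1})$ tangent to $\R^n$. We always assume $H\in L^\infty(\mu)$.
\end{definition}

We write $M=\spt V_I$ and $\Gamma=M\cap\R^n$, and set
\[
\Lambda=\max\{\|H\|_{L^\infty},\,|g-g_{eucl}|_{C^1(B_R)},\,|D\beta|_{C^0(B_R)}\}.
\]
Let $\mu_V$ be the signed mass of $V$, let $\Theta_{V,g}(x)=\lim_{r\to0}\mu_V(B^g_r(x))/(\omega_nr^n)$, and let $\lambda_-=\max\{-\lambda,0\}$. For $\xi\in\R^n$ we put
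\[
\hT(\xi,r)=\frac{\mu_V(B_r(\xi))}{\omega_nr^n}+(\cos\beta(\xi))_-,\qquad \hT(\xi)=\Theta_{V,g}(\xi)+(\cos\beta(\xi))_-.
\]
The added term makes $\hT(\xi)$ invariant when $(\beta,S)$ is replaced by $(\pi-\beta,\R^n\setminus S)$.

\begin{example}\label{ex:cones}
Let $g$ be Euclidean and let $\beta\in(0,\pi/2]$ be constant. There are three stationary capillary cones for which $V_I$ is a multiplicity-one half-hyperplane:
\begin{enumerate}
\item[(A)] a half-plane at angle $\beta$, with half of the wall wet and $\hT=(1+\cos\beta)/2$;
\item[(B)] an orthogonal half-plane, with $S=\emptyset$ and $\hT=1/2$;
\item[(C)] an orthogonal half-plane, with $S=\R^n$ and $\hT=1/2+\cos\beta$.
\end{enumerate}
\end{example}

In \cite{DEGL} it is shown that $V_I$ has controlled first variation where $\hT<1$, and an $\eps$-regularity theorem is proved near (A) for $\beta\ne\pi/2$. It is deduced that the regular points are dense in $\Gamma\cap\{\hT<1\}$, and have full $\cH^{n-1}$-measure in the part of this set where $\beta\neq\pi/2$ and $\hT<1/2+|\cos\beta|$. Full measure in all of $\Gamma\cap\{\hT<1\}$ is conjectured in \cite[Remark 1.20]{DEGL}. Two obstacles are named there: points where a variable $\beta$ takes the value $\pi/2$, and points with tangent cone (C) at which dry regions accumulate.

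\subsection{Allard type regularity}

Our main theorem removes both obstacles.

\begin{theorem}[Regularity near any hyperplane]\label{thm:A}
Given $\alpha,\eps\in(0,1)$, there are $\gamma(n,\alpha)>0$ and $\delta(n,\alpha,\eps)>0$ with the following property. Let $V$ be a capillary varifold in $(B_1,g)$ and let $P$ be any hyperplane through $0$. Suppose
\[
\hT(0,1)\le1-\alpha,\qquad\Lambda\le\delta,\qquad0\in M\subset\{\dist(\cdot,P)\le\delta\}.
\]
Then in $B_\gamma$ the varifold $V_I$ is $\graph_P(u)\cap\{x_1\le0\}$ with multiplicity one, where $|u|_{C^{1,1/2}}\le\eps$. The graph is transverse to the wall, and meets it at each $\xi\in\Gamma\cap B_\gamma$ at $g$-angle $\beta(\xi)$ or $\pi/2$. The choice between the two angles is locally constant on $\Gamma\cap B_\gamma\cap\{\cos\beta\ne0\}$.
\end{theorem}

The regularity theorem \cite[Theorem 1.11]{DEGL} is the case in which $P$ makes a fixed angle $\theta\ne\pi/2$ with the wall and $\alpha=(1-|\cos\theta|)/4$.

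\begin{remark}\label{rem:wedge}
Theorem \ref{thm:A} fails for $\alpha=0$. The wedge $\{x_1=-\delta|x_{n+1}|\}$, with $\beta=\pi/2$, has $\hT(0,1)=1$. It lies within $\delta$ of $P=\R^n$ and is singular along its whole boundary.
\end{remark}

\begin{remark}\label{rem:wang}
Free boundary varifolds, for which $\beta\equiv\pi/2$, were treated by Gr\"uter--Jost \cite{GJ}. Independently of \cite{DEGL}, Wang \cite{Wang} adapted the method of Simon \cite{Sim93} to capillary varifolds for which $V_I$ has bounded first variation. His work covers (A), and also variable angles close to $\pi/2$. The essentially new case of Theorem \ref{thm:A} is therefore (C), over the whole range $0<\cos\beta<1/2$, although our proof treats all the cases.

Theorem 1.1 in the arXiv version of \cite{Wang} is worded for every multiplicity-one tangent half-plane and every angle function. It cannot be applied to (C) in that generality, as the following variant of the example in \cite[Remark 1.20]{DEGL} shows. In the container $\{x_1\le x_2^2\}\subset\R^3$ consider the triple junction
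\[
\{x_3=0,\ x_1\le0\}\cup\{|x_3|=\sqrt3\,x_1\}.
\]
It is stationary with wet region $\{|x_3|>\sqrt3\,x_2^2\}$ and $\cos\beta=\frac{\sqrt3}2(1+4x_2^2)^{-1/2}$, and it has bounded first variation. The origin is a singular point with tangent cone (C). So regularity near (C) requires a restriction on $\beta$. We do not decide the range $1/2\le\cos\beta<\sqrt3/2$, in which (C) has density at least one.
\end{remark}

\subsection{Size of the boundary singular set}

We call $\xi\in\Gamma$ \emph{regular} if, near $\xi$, $V_I$ is a multiplicity-one embedded $C^{1,1/2}$ hypersurface with boundary $\Gamma$, meeting the wall transversally at angle $\beta$ or $\pi/2$. The other points of $\Gamma$ form the set $\sing_\partial V$. A \emph{triple junction} is a point of $M\setminus\Gamma$ at which some tangent cone is the sum of three multiplicity-one half-hyperplanes with a common boundary.

\begin{theorem}[Covering the singular set]\label{thm:B}
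Given $\alpha\in(0,1)$, there are $\gamma,\delta>0$ depending on $n,\alpha$ with the following property. Let $V$ be a capillary varifold in $(B_1,g)$ with $\hT(0,1)\le1-\alpha$ and $\Lambda\le\delta$. Put $d=n-3$ if $n\ge2$ and either $\alpha>1/4$ or $V_I$ has no triple junction. Otherwise put $d=n-2$. Then $\sing_\partial V\cap B_\gamma$
\begin{enumerate}
\item is empty if $d<0$;
\item has at most $C(n,\alpha)$ points if $d=0$;
\item is covered by $C(n,\alpha,\eps)r^{-d-\eps}$ balls of radius $r$, for all $r,\eps\in(0,1)$, if $d>0$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:C}
For every capillary varifold, $\sing_\partial V\cap\{\hT<1\}$ has Hausdorff dimension at most $n-2$. It is discrete if $n=2$ and empty if $n=1$. In particular, $\cH^{n-1}$-almost every point of $\Gamma\cap\{\hT<1\}$ is regular.

If $V_I$ is the multiplicity-one reduced boundary of a set in $\{x_1<0\}$, then the same set has dimension at most $n-3$, is discrete if $n=3$, and is empty if $n\le2$.
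\end{cor}

\begin{remark}
Both dimensions are attained with $\beta=\pi/2$. If $Y\subset\R^2$ consists of three rays at $120^\circ$, then $\{x_1\le0\}\times Y\times\R^{n-2}$ has density $3/4$ and an $(n-2)$-dimensional boundary singular set. This also shows that the threshold $\alpha>1/4$ is optimal. The cone $\{x_1^2+x_2^2=x_3^2+x_4^2,\ x_1\le0\}\times\R^{n-3}$ bounds a set, has density $\pi/4$, and has an $(n-3)$-dimensional boundary singular set. By Remark \ref{rem:wedge}, one cannot replace $\hT<1$ by $\hT\le1$.
\end{remark}

\subsection{Idea of proof and plan of the paper}

Section \ref{sec:prelim} collects the results we quote. We rely on the first variation and compactness theory of \cite{DEGL}, but not on any earlier boundary $\eps$-regularity theorem.

\medskip
\textbf{Boundary force control.} In Section \ref{sec:force} we show that the component of the conormal of $V_I$ normal to a suitable plane is bounded in $L^1(\Gamma)$ by the \emph{quadratic} excess. The starting point is that the flux of $V_I$ through $\Gamma$ equals that of a half-plane up to a quadratic error. Near (A) this suffices.

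Near (C) we must bound the perimeter of the dry set. Slice the wall by lines orthogonal to the edge of the cone. A line which crosses the dry set contributes flux at least $2\sin\beta>1$, which is a surplus. But a line may miss $\Gamma$ altogether, and such a \emph{hole} gives a deficit. By parity, over each hole lies an interior point of density at least $3/2$. The monotonicity identity at that point forces a surplus of flux nearby. The maximal ergodic inequality for the heat semigroup, whose constant is one in every dimension, then shows that the surplus outweighs the deficit. The inequality we need is proved in the Appendix.

\medskip
\textbf{Regularity results.} Given this estimate, the blow-up argument of Allard \cite{All72,All75} yields excess decay (Section \ref{sec:decay}). In Section \ref{sec:main} we deduce Theorem \ref{thm:A}, and then Theorem \ref{thm:B} by the covering method of Cheeger--Naber \cite{CN}.

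\section{Preliminaries}\label{sec:prelim}

We write $x=(x_1,y,h)\in\R\times\R^{n-1}\times\R$, and set $t=-x_1$, $e_h=e_{n+1}$, $\pi(x)=y$ and $b=\cos\beta$. Balls in $\R^{n-1}$ are denoted by $B'_r$ and Lebesgue measure on $\R^{n-1}$ by $|\cdot|$ or $dy$. If $n=1$, then $\R^{n-1}$ and all its balls are a point of measure one. Quantities without a subscript $g$ are Euclidean, except that $\mu$ and $\mu_V$ are always $g$-masses. In particular $\nu$, $\nabla$ and $\dive_M$ are the Euclidean unit normal, tangential gradient and tangential divergence of $V_I$. Constants $C,c>0$ depend only on $n$ and $\alpha$.

For an affine hyperplane $P$, let $\nu_P$ be a unit normal, $f_P$ the corresponding signed distance, and $P^-=P\cap\{x_1\le0\}$. The excess is
\[
\cE(P,x,r)=r^{-n}\int_{B_r(x)}\big(r^{-2}f_P^2+|\nabla f_P|^2\big)\,d\mu .
\]

\subsection{Monotonicity and rescaling}

Suppose $V$ is a capillary varifold in $B_1$ with $\hT(0,1)\le1$ and $\Lambda$ small. For $\xi\in\R^n\cap B_{1/4}$ let
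\[
\Theta^g(\xi,r)=\mu_V(\{x:|x-\xi|_{g(\xi)}<r\})/(\omega_nr^n).
\]
By \cite[Remark 2.6, Lemma 2.9, Proposition 2.12, Corollary 2.13]{DEGL}, the function $\hT$ is upper semicontinuous on the wall, and for $r\le1/2$
\begin{gather}
r\mapsto\Theta^g(\xi,r)+C\Lambda r\ \text{ is nondecreasing and bounded in modulus by }C,\label{eq:mono}\\
\max\{\hT(\xi),\hT(\xi,r)\}\le\hT(0,1)+C(|\xi|+\Lambda).\label{eq:mono2}
\end{gather}

\begin{definition}
A capillary varifold in $(B_4,g)$ is \emph{$\alpha$-admissible} if $\Lambda\le\delta_0(n,\alpha)$ and $\hT(\xi,r)\le1-\alpha$ whenever $\xi\in\R^n$ and $B_r(\xi)\subset B_4$. Here $\delta_0$ is so small that Theorem \ref{thm:DEGL} below holds, and that for all such balls
\begin{equation}\label{eq:mass}
\mu(B_r(\xi))\le(1-\alpha/2)\,\omega_nr^n.
\end{equation}
\end{definition}

Choose a linear map $L_\xi$ which preserves $\{x_1\le0\}$ and satisfies $L_\xi^*g(\xi)=g_{eucl}$ and $|L_\xi-\mathrm{Id}|\le C\Lambda$. Let $V_{\xi,r}$ be the capillary varifold in $B_4$ obtained by pulling back under $x\mapsto\xi+rL_\xi x$ and multiplying the metric by $r^{-2}$. Then
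\begin{equation}\label{eq:scale}
\Lambda(V_{\xi,r})\le Cr\Lambda(V).
\end{equation}
The next lemma is immediate from \eqref{eq:mono2} and \eqref{eq:scale}.

\begin{lemma}\label{lem:red}
Given $0<\alpha'<\alpha$, there is $r_0(n,\alpha,\alpha')\in(0,1/100)$ such that, if $\hT(0,1)\le1-\alpha$ and $\Lambda\le r_0$, then $V_{\xi,r}$ is $\alpha'$-admissible for all $\xi\in\R^n\cap B_{r_0}$ and $r\le r_0$.
\end{lemma}

\subsection{First variation and compactness}

The following is contained in \cite[Theorem 3.1, Lemma 3.12, Theorem 3.16]{DEGL}, applied in balls centered on the wall. Away from the wall one uses interior monotonicity and Allard's compactness theorem. We write $\nu_g$ for the outer $g$-unit normal of the wall.

\begin{theorem}[\cite{DEGL}]\label{thm:DEGL}
An $\alpha$-admissible $V$ has the following properties in $B_3$.
\begin{enumerate}
\item[(a)] $cr^n\le\mu(B_r(x))\le Cr^n$ whenever $x\in M$ and $B_r(x)\subset B_3$.
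\item[(b)] $\Gamma$ is $(n-1)$-rectifiable, and $\cH^{n-1}(\Gamma\cap B_r(x))\le Cr^{n-1}$ whenever $B_r(x)\subset B_3$.
\item[(c)] There is a $g$-unit field $\eta$ on $\Gamma$, with $g(\eta,\nu_g)>0$, such that for all $X\in C_c^1(B_3,\R^{n+1})$
\[
\int\dive_{V_I,g}X\,d\mu=-\int g(H,X)\,d\mu+\int_\Gamma g(\eta,X)\,d\cH^{n-1}_g .
\]
\item[(d)] $S$ has locally finite perimeter in $\{b\ne0\}$, and $\hT=(1+|b|)/2$ at $\cH^{n-1}$-almost every point of $\partial^*S\cap\{b\ne0\}$.
\end{enumerate}
If $V_i$ are $\alpha$-admissible and $\Lambda_i\to0$, then a subsequence converges in $B_3$ to a capillary varifold $W+b_\infty[S_\infty]$ with Euclidean metric, constant $b_\infty$ and $H=0$. Moreover $V_{i,I}\to W$ as varifolds, and $M_i\to\spt W$ locally in Hausdorff distance.
\end{theorem}

Comparing (c) with \eqref{eq:cap}, we get for $X$ tangent to the wall
\begin{equation}\label{eq:tang}
\int_\Gamma g(\eta,X)\,d\cH^{n-1}_g=-\int_S\dive_{\R^n,g}(bX)\,d\cH^n_g .
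\end{equation}
On $\{b\ne0\}$ this shows that $\partial^*S\subset\Gamma$ up to a null set, and it determines the tangential part of $\eta$. On $\{b=0\}$ the tangential part vanishes. To see this, replace $X$ by $\psi(b/\eps)X$, with $\psi\in C^1_c(\R)$ and $\psi(0)=1$, let $\eps\to0$, and use that the tangential gradient of $b$ vanishes $\cH^n$-almost everywhere on $\{b=0\}\cap\R^n$. Hence, almost everywhere on $\Gamma$,
\begin{equation}\label{eq:eta}
\eta=|\sin\beta|\,\nu_g-b\,n_{S,g}\ \text{ on }\partial^*S\cap\{b\ne0\},\qquad\eta=\nu_g\ \text{ elsewhere},
\end{equation}
where $n_{S,g}$ is the outer $g$-unit normal of $S$ in the wall.

We now freeze the coefficients. If $b$ vanishes somewhere on $\R^n\cap B_2$, put $a=0$ and $\eta_0=e_1$. Otherwise put $a=b(0)$, $s=\sqrt{1-a^2}$, and
\[
\eta_0=se_1-a\,n_S\ \text{ on }\partial^*S,\qquad\eta_0=e_1\ \text{ on }\Gamma\setminus\partial^*S .
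\]
In both cases $|\eta-\eta_0|\le C\Lambda$ in $B_2$. Since $|\dive_{V_I,g}X-\dive_MX|\le C\Lambda(|X|+|\nabla X|)$, every $X\in C^1_c(B_1,\R^{n+1})$ satisfies
\begin{equation}\label{eq:fv}
\Big|\int\dive_MX\,d\mu-\int_\Gamma\eta_0\cdot X\,d\cH^{n-1}\Big|\le C\Lambda\Big(\sup_M|X|+\int|\nabla X|\,d\mu\Big).
\end{equation}

\subsection{Interior theory}

Away from $\Gamma$, the varifold $V_I$ is integral with bounded mean curvature and no boundary. We use three standard facts about such varifolds.

First, the density $\Theta_{V,g}$ is upper semicontinuous, also along convergent sequences with $\Lambda_i\to0$.

Second, we have Allard's theorem \cite{All72,Sim83}. Suppose $x\in M$, $r\le1$, $B_r(x)\cap\Gamma=\emptyset$, $\mu(B_r(x))\le\frac32\omega_nr^n$, and $\Lambda+\cE(P,x,r)\le c(n)$. Then $V_I$ is a multiplicity-one graph over $P$ in $B_{r/2}(x)$, with scale-invariant $C^{1,1/2}$ norm at most $C(\cE(P,x,r)^{1/2}+r\Lambda)$. For $C^1$ metrics this is recorded in \cite[Theorem 2.16]{DEGL} with the height in the supremum norm. The $L^2$ form follows from interior estimates for the equation of the graph.

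Third, the points at which no tangent cone is invariant along an $(n-1)$-plane form a set of Hausdorff dimension at most $n-2$, which is empty if $n=1$. This is Almgren's stratification; see \cite{Whi}.

\subsection{Flat varifolds}

\begin{lemma}\label{lem:flat}
Let $V$ be $\alpha$-admissible with $0\in M$, and let $P$ be an affine hyperplane. As $\Lambda+\int_{B_1}f_P^2\,d\mu\to0$, the following hold uniformly in $V$ and $P$.
\begin{enumerate}
\item $|\nu_P\cdot e_1|\le1-\alpha$ and $f_P(0)=o(1)$.
\item On compact subsets of $B_1$, the varifold $V_I$ is $o(1)$-close to $[P^-]$, and $M$ and $\Gamma$ are $o(1)$-close in Hausdorff distance to $P^-$ and $P\cap\R^n$ respectively.
\item In $B_{7/8}\cap\{t>o(1)\}$, the varifold $V_I$ is a multiplicity-one graph over $P$ with $C^1$ norm $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence and pass to a limit as in Theorem \ref{thm:DEGL}. By (a), we may assume that the planes converge to a plane $P$, and $0\in\spt W\cap B_1\subset P$. Since $W$ has no mass on the wall, $P\ne\R^n$. The constancy theorem and \eqref{eq:mass} give $W=[P^-]$ in $B_1$.

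By stationarity, $b_\infty1_{S_\infty}$ is constant on each side of $P\cap\R^n$, and its jump has size $|\nu_P\cdot e_1|$. If the jump is not zero, then $|\nu_P\cdot e_1|=|b_\infty|$ and $(1+|b_\infty|)/2\le1-\alpha$. This proves (1).

A fixed ball centered on $P\cap\R^n$ cannot miss infinitely many $\Gamma_i$, because by (c) the half-plane $[P^-]$ would then be stationary in that ball. This proves (2), and (3) follows from Allard's theorem.
\end{proof}

\section{Boundary force control}\label{sec:force}

The main result of this section is the following.

\begin{theorem}[Boundary force control]\label{thm:force}
There is $\delta(n,\alpha)>0$ with the following property. Let $V$ be $\alpha$-admissible with $0\in M$, and suppose $E:=\cE(P,0,1)+\Lambda\le\delta$ for an affine hyperplane $P$. Then there is an affine hyperplane $Q$ such that
\[
\cE(Q,0,1)\le CE\qquad\text{and}\qquad\int_{\Gamma\cap B_{1/4}}|\eta_0\cdot\nu_Q|\,d\cH^{n-1}\le CE .
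\]
\end{theorem}

Throughout the section $o(1)$ refers to $E\to0$. We replace $\Gamma$ and $\partial^*S$ by their intersections with $B_{7/8}$, and integrals over them are taken with respect to $\cH^{n-1}$. After a rotation fixing $e_1$ we can write
\[
\nu_P=\cos\theta\,e_1+\sin\theta\,e_h,\qquad\tau_P:=\sin\theta\,e_1-\cos\theta\,e_h,\qquad\theta\in(0,\pi).
\]
Thus $\tau_P$ is the outer conormal of $P^-$. By Lemma \ref{lem:flat}, $|\cos\theta|\le1-\alpha$ and $\Gamma\subset\{|h|\le o(1)\}$. Fix a smooth nonincreasing $\varphi$ with $\varphi=1$ on $[0,1/4]$ and $\varphi=0$ on $[1/2,\infty)$, and let $\phi(y)=\varphi(|y|)$.

\subsection{The flux identity}

\begin{lemma}\label{lem:flux}
Under the assumptions of Theorem \ref{thm:force},
\[
\Big|\int_\Gamma\phi\,\eta_0\cdot\nu_P\Big|\le C\sqrt E,\qquad\Big|\int_\Gamma\phi\,\eta_0\cdot\tau_P-\int\phi\,dy\Big|\le CE .
\]
\end{lemma}

\begin{proof}
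Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,-1/2]$ and $\psi=1$ on $[-1/4,\infty)$. Put $\Phi(x)=\phi(y)\psi(x\cdot\tau_P)$. Then $\Phi=\phi$ on $\Gamma$. Also $\Phi$ vanishes near $M\cap B_{7/8}\setminus B_{3/4}$, so we may cut it off in this annulus at no cost. The first inequality is \eqref{eq:fv} for $X=\Phi\nu_P$, whose divergence is $\nabla f_P\cdot\nabla\Phi$.

For the second take $X=\Phi\tau_P$. Both $\tau_P$ and $D\Phi$ are orthogonal to $\nu_P$, so
\[
\dive_MX=\tau_P\cdot D\Phi-(\nu\cdot\tau_P)(\nu\cdot D\Phi)=\phi\psi'+O(|\nabla f_P|^2).
\]
On the support of $\phi\psi'$, the varifold $V_I$ is a multiplicity-one graph over $P$. Its projection to $P$ has Jacobian $1+O(|\nabla f_P|^2)$. Hence
\[
\int\phi\psi'\,d\mu=\int_P\phi\psi'\,d\cH^n+O(E)=\int\phi\,dy+O(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:force}, given Proposition \ref{prop:per} below]
Suppose $a\ne0$. Since $D1_S$ is carried by $\Gamma$, the function $1_S$ equals a constant $w_\pm\in\{0,1\}$ almost everywhere on $\R^n\cap B_{7/8}\cap\{\pm h>o(1)\}$. With $j=w_--w_+$, the divergence theorem gives
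\begin{equation}\label{eq:j}
\int_{\partial^*S}\phi\,n_S\cdot e_h=j\int\phi\,dy .
\end{equation}
If $a=0$, put $j=0$. In either case $\int_\Gamma\phi\,\eta_0\cdot e_h=-ja\int\phi\,dy$. Since $e_h=\sin\theta\,\nu_P-\cos\theta\,\tau_P$, Lemma \ref{lem:flux} yields $|\cos\theta-ja|\le C\sqrt E$.

Rotate $P$ about $P\cap\R^n$, through an angle at most $C\sqrt E$, to obtain a plane $Q$ with $\nu_Q\cdot e_1=ja$. Then $\cE(Q,0,1)\le CE$, so Lemmas \ref{lem:flat} and \ref{lem:flux} apply to $Q$. If $a=0$, then $\eta_0\cdot\nu_Q=0$ and we are done. Three cases remain.

\emph{Case 1: $j=\pm1$.} Here $\nu_Q=ja\,e_1+se_h$, $\tau_Q=se_1-ja\,e_h$ and $s\ge c$. Define a nonnegative function $q$ on $\Gamma$ by
\[
q=s^2(1-j\,n_S\cdot e_h)\ \text{ on }\partial^*S,\qquad q=s\ \text{ on }\Gamma\setminus\partial^*S .
\]
Direct computation gives $\eta_0\cdot\nu_Q=ja\,q/s$ and $\eta_0\cdot\tau_Q=q+1_{\partial^*S}\,j\,n_S\cdot e_h$. By \eqref{eq:j} and Lemma \ref{lem:flux} we get $\int_\Gamma\phi q\le CE$, and the estimate follows.

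In the other two cases $j=0$ and $\nu_Q=e_h$. Thus $|\eta_0\cdot\nu_Q|\le1_{\partial^*S}$, and it suffices to bound $\cH^{n-1}(\partial^*S\cap B_{1/4})$.

\emph{Case 2: $j=0$ and $|a|>1/2$.} For $\xi\in\Gamma\cap B_{1/4}$ we have $\hT(\xi,1/2)=1/2+aw_++a_-+o(1)$. The number $aw_++a_-$ is $0$ or $|a|$, and admissibility excludes $|a|$. By \eqref{eq:mono2}, applied in $B_{1/2}(\xi)$, we get $\hT(\xi)\le1/2+o(1)$. Theorem \ref{thm:DEGL}(d) then shows that $\partial^*S\cap B_{1/4}$ is a null set.

\emph{Case 3: $j=0$ and $0<|a|\le1/2$.} This is Proposition \ref{prop:per}.
\end{proof}

\subsection{Junction points}

Let $J$ be the set of points of $M\setminus\Gamma$ at which some tangent cone is a sum of $N\ge3$ half-hyperplanes, not necessarily distinct, with a common boundary. The density at such a point is $N/2$. Hence $\Theta_{V,g}\ge3/2$ on $\overline J\setminus\Gamma$. The next lemma is a parity argument of the kind used for triple junctions in \cite{Sim93}.

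\begin{lemma}\label{lem:parity}
Let $\Delta$ be a closed two-dimensional disc or rectangle disjoint from $M\cap\R^n$. Suppose $\partial\Delta\cap M$ consists of an odd number of points, near each of which $M$ is a $C^1$ hypersurface crossed transversally by $\partial\Delta$. Then $\Delta\cap\overline J\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. By stratification, in a neighborhood of $\Delta$ all points of $M$ outside an $\cH^{n-1}$-null set $\Sigma$ have a multiplicity-one tangent plane. The projection of $\Sigma$ to the $(n-1)$-dimensional space normal to $\Delta$ is null. So an arbitrarily small translate $\Delta'$ of $\Delta$ misses $\Sigma$. By Allard's theorem, $M$ is a properly embedded $C^1$ hypersurface without boundary in a convex open neighborhood of $\Delta'$. The loop $\partial\Delta'$ is contractible there, so its intersection number with $M$ is even. This is a contradiction.
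\end{proof}

For $p\in\{x_1<0\}$, let $p'=p+t(p)e_1$ be its projection to the wall.

\begin{lemma}\label{lem:tilt}
There is $c>0$ with the following property. Let $V$ be $\alpha$-admissible with $\Lambda\le c$. If $p\in B_1$, $0<t=t(p)\le1/4$ and $\Theta_{V,g}(p)\ge3/2$, then
\[
\int_{B_{2t}(p')}|\nabla h|^2\,d\mu\ge c\,t^n .
\]
\end{lemma}

\begin{proof}
Otherwise, dilate a sequence of counterexamples about $p'$ by the factor $1/t$. This preserves admissibility. In the limit we obtain $W$ with density at least $3/2$ at $-e_1$, and with $\nabla h=0$ almost everywhere in $B_2$. By stationarity, the mass of $W$ in $B_2\cap\{x_1<0\}$ is locally invariant under translations orthogonal to $e_h$. Being integral, $W$ is there a locally finite sum of planes $\{h=\mathrm{const}\}$. The plane through $-e_1$ has multiplicity at least two. So $W$ has mass at least $\omega_n2^n$ in $B_2$, contrary to \eqref{eq:mass}.
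\end{proof}

\subsection{The perimeter estimate}

\begin{prop}\label{prop:per}
In Case 3 above, $\cH^{n-1}(\partial^*S\cap B_{1/4})\le CE$.
\end{prop}

\begin{proof}
We have $s\ge\sqrt3/2$ and $\tau_Q=e_1$. Let $D$ be whichever of $S\cap B_{7/8}$ and $(\R^n\cap B_{7/8})\setminus S$ lies in the slab $\{|h|\le o(1)\}$, up to a null set. Define
\[
\sigma=(\eta_0\cdot e_1)\,\cH^{n-1}\llcorner\Gamma,\qquad\bar\sigma=\pi_\sharp\sigma,\qquad\rho=\bar\sigma-dy,\qquad Z=B'_{1/2}\setminus\pi(\Gamma).
\]
Thus $Z$ is the set of holes, and Lemma \ref{lem:flux} says that
\begin{equation}\label{eq:rho}
\int\phi\,d\rho\le CE .
\end{equation}

\emph{Step 1: Slicing.} Let $F$ be the set of $y\in B'_{1/2}$ for which the slice $D_y\subset\R$ has positive length. For almost every $y$, the slice of $\partial^*S$ over $y$ is the reduced boundary of $D_y$ \cite[Theorem 3.108]{AFP}. Since $D_y$ is bounded, this slice has at least two points if $y\in F$ and none otherwise. For almost every $y\in B'_{1/2}\setminus(Z\cup F)$ there is thus a point of $\Gamma\setminus\partial^*S$ over $y$. As $\pi$ is $1$-Lipschitz, the area formula gives, on $B'_{1/2}$,
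\begin{equation}\label{eq:slice}
\bar\sigma\ge\sqrt3\,1_F\,dy,\qquad\rho\ge-1_Z\,dy .
\end{equation}
For $R\le1/2$, let $A_R$ and $A'_R$ be the $\cH^{n-1}$-measures of the parts of $\partial^*S$ and $\Gamma\setminus\partial^*S$ over $B'_R$. The same argument gives $|B'_R\setminus Z|\le\frac12A_R+A'_R$. Since $\bar\sigma(B'_R)=sA_R+A'_R$, we obtain
\begin{equation}\label{eq:AR}
(s-\tfrac12)A_R\le\rho(B'_R)+|Z\cap B'_R| .
\end{equation}

\emph{Step 2: A point of high density over each hole.} For $y\in Z$, let $\Delta_y$ be the square $\{|x_1|\le1/4,\ |h|\le1/4\}$ in $\pi^{-1}(y)$. It is disjoint from $\Gamma$. By Lemma \ref{lem:flat}, its boundary meets $M$ exactly once, transversally, on the side $t=1/4$. By Lemma \ref{lem:parity}, the compact set $\Delta_y\cap M\cap\{\Theta_{V,g}\ge3/2\}$ is not empty. Let $p_y$ be a point of this set at which $t$ is largest, and let $t_y=t(p_y)$. The function $y\mapsto t_y$ is positive and upper semicontinuous, and $t_y=o(1)$ by Lemma \ref{lem:flat}(3).

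By Vitali's lemma there are $y_i\in Z$ such that the balls $B'_{2t_{y_i}}(y_i)$ are disjoint, and each $y\in Z$ satisfies $|y-y_i|\le6t_{y_i}$ and $t_y\le2t_{y_i}$ for some $i$. The balls $B_{2t_{y_i}}(p'_{y_i})$ are then disjoint as well. Since $\nabla h=\nabla f_Q$, Lemma \ref{lem:tilt} gives
\begin{equation}\label{eq:ty}
\int_Zt_y\,dy\le C\sum_it_{y_i}^n\le CE .
\end{equation}

\emph{Step 3: Monotonicity at $p_y$.} Write $p=p_y$, $t=t_y$ and $r=|x-p|$. We claim that
\begin{equation}\label{eq:dens}
\frac32\le\frac12+\frac1{n\omega_n}\int\frac t{r^n}\,d\sigma+\frac{|a|}{\omega_n}\int_D\frac{t^2}{r^{n+2}}\,d\cH^n+o(1).
\end{equation}
Theorem \ref{thm:DEGL}(b) and a dyadic decomposition give, for $L\ge1$,
\begin{equation}\label{eq:tail}
\int_{\Gamma\cap\{r\ge Lt\}}\frac t{r^n}\,d\cH^{n-1}+\int_{\R^n\cap\{r\ge Lt\}}\frac{t^2}{r^{n+2}}\,d\cH^n\le\frac CL .
\end{equation}
Since $r\ge t$ on the wall, both integrals in \eqref{eq:dens} are bounded. A linear change of variables which preserves the half-space and is within $C\Lambda$ of the identity therefore changes them by $o(1)$. So in proving \eqref{eq:dens} we may assume $g(p)=g_{eucl}$.

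Let $\zeta$ be a fixed smooth nonincreasing function, equal to $1$ near $0$ and to $0$ on $[1/8,\infty)$. Put $X=\zeta(r)r^{-n}(x-p)$. Away from $p$,
\[
\dive_MX=n\zeta r^{-n}(1-|\nabla r|^2)+\zeta'r^{1-n}|\nabla r|^2\ge\zeta'r^{1-n}.
\]
Insert $X$ in Theorem \ref{thm:DEGL}(c), cut off radially in a ball shrinking to $p$. As in the proof of the monotonicity formula, the cutoff contributes $n\omega_n\Theta_{V,g}(p)$ in the limit. Because $|g-g_{eucl}|\le C\Lambda r$, the errors due to $g$ and $H$ are at most $C\Lambda\int_{B_{1/8}(p)}r^{1-n}d\mu\le C\Lambda$. Thus
\[
n\omega_n\Theta_{V,g}(p)\le-\int\zeta'r^{1-n}\,d\mu+\int_\Gamma g(\eta,X)\,d\cH^{n-1}_g+C\Lambda .
\]
The first term on the right is $n\omega_n/2+o(1)$ by Lemma \ref{lem:flat}, since $p$ is $o(1)$-close to $Q\cap\R^n$.

On the wall we have $X=\zeta tr^{-n}e_1+X'$, where $X'=\zeta r^{-n}(x-p')$ is tangential. The first part contributes at most $\int tr^{-n}d\sigma+C\Lambda$. For the second part, \eqref{eq:tang} and the divergence theorem give
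\[
\Big|\int_\Gamma g(\eta,X')\,d\cH^{n-1}_g\Big|=\Big|\int_D\dive_{\R^n,g}(bX')\,d\cH^n_g\Big|,
\]
and
\[
\dive_{\R^n,g}(bX')=nb\,\zeta\,t^2r^{-n-2}+O(1)+O(\Lambda r^{1-n}).
\]
Since $\cH^n(D)=o(1)$ and $|b-a|\le C\Lambda$, this proves \eqref{eq:dens}.

\emph{Step 4: Surplus of flux near a hole.} On $\R^{n-1}$ consider the kernels
\begin{equation}\label{eq:kernels}
\sP_t(y)=\frac2{n\omega_n}\,\frac t{(t^2+|y|^2)^{n/2}},\qquad\sK_t(y)=\frac1{\omega_n}\int_\R\frac{t^2\,dh}{(t^2+|y|^2+h^2)^{(n+2)/2}} .
\end{equation}
Both have integral one. Indeed $\sP_t$ is the Poisson kernel, and $\int_0^\infty z^{n-1}(1+z^2)^{-(n+2)/2}dz=1/n$.

By \eqref{eq:tail} we can fix $L(n,\alpha)$ so that the region $\{r\ge Lt\}$ contributes at most $1/100$ to \eqref{eq:dens}. Suppose $y\in Z$ and $|y|+Lt_y<1/2$. Projecting to $\R^{n-1}$, we get
\[
1\le\frac12\int_{B'_{Lt_y}(y)}\sP_{t_y}(y-z)\,d\bar\sigma(z)+|a|\int_{F\cap B'_{Lt_y}(y)}\sK_{t_y}(y-z)\,dz+\frac1{100}+o(1).
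\]
Now use $|a|\le1/2$ and \eqref{eq:slice}. For $E$ small it follows that
\begin{equation}\label{eq:surplus}
\int_{B'_{Lt_y}(y)}\Big(\sP_{t_y}+\frac1{\sqrt3}\sK_{t_y}\Big)(y-z)\,d\bar\sigma(z)\ge1.95 .
\end{equation}

\emph{Step 5: Conclusion.} For $R\le1/2$, split $Z\cap B'_R$ into the set $Z'_R$ where $|y|+Lt_y<R$ and the remainder $Z''_R$. By \eqref{eq:slice} and \eqref{eq:surplus}, Lemma \ref{lem:max} applies to $\rho\llcorner B'_R$ and gives
\[
\rho(B'_R)\ge\tfrac1{50}|Z'_R|-|Z''_R| .
\]
Combined with \eqref{eq:AR}, this yields
\[
(s-\tfrac12)A_R\le51\big(\rho(B'_R)+|Z''_R|\big).
\]
Integrate against the probability measure $-\varphi'(R)\,dR$ on $[1/4,1/2]$. A point $y$ belongs to $Z''_R$ only when $|y|<R\le|y|+Lt_y$. Hence, by \eqref{eq:rho} and \eqref{eq:ty},
\[
\frac{\sqrt3-1}2\,A_{1/4}\le51\int\phi\,d\rho+CL\int_Zt_y\,dy\le CE.\qedhere
\]
\end{proof}

\section{Decay estimate}\label{sec:decay}

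\begin{theorem}[Excess decay]\label{thm:decay}
There is $C_0(n,\alpha)$ such that for each $\vartheta\in(0,1/8)$ the following holds with some $\delta(n,\alpha,\vartheta)>0$. If $V$ is $\alpha$-admissible, $0\in M$, and $E:=\cE(P,0,1)+\Lambda\le\delta$, then there is an affine hyperplane $P'$ with
\[
\cE(P',0,\vartheta)\le C_0\vartheta^2E .
\]
\end{theorem}

\begin{proof}
The case $E=0$ is trivial. It suffices to prove the conclusion along a subsequence of any sequence $V_i,P_i$ with $0<E_i\to0$. Let $Q_i$ be given by Theorem \ref{thm:force}, and write $f_i=f_{Q_i}$. By Lemma \ref{lem:flat} we may assume $Q_i\to Q\ni0$, and $\sup_{M_i\cap B_{3/4}}|f_i|\to0$. For $\psi\in C^1_c(B_{1/4})$, apply \eqref{eq:fv} to $X=\psi\nu_{Q_i}$. Theorem \ref{thm:force} gives
\begin{equation}\label{eq:harm}
\Big|\int\nabla f_i\cdot\nabla\psi\,d\mu_i\Big|\le CE_i\Big(\sup_{M_i}|\psi|+\int|\nabla\psi|\,d\mu_i\Big).
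\end{equation}

\emph{Step 1: Blow-up.} By Allard's theorem, away from the wall $M_i\cap B_{3/4}$ is the graph over $Q_i$ of a function $u_i$. After passing to a subsequence, $u_i/\sqrt{E_i}$ converges in $C^1_{loc}$ to a function $v$ on $Q\cap B_{3/4}\cap\{t>0\}$ with $\int(v^2+|Dv|^2)\le C$.

Divide \eqref{eq:harm} by $\sqrt{E_i}$. Since $\mu_i(B_{1/2}\cap\{t<\varrho\})\le C\varrho+o(1)$, the strip $\{t<\varrho\}$ contributes at most $C(\psi)\sqrt\varrho+o(1)$. Therefore
\[
\int_{Q^-}Dv\cdot D\psi=0\qquad\text{for all }\psi\in C^1_c(B_{1/4}).
\]
So the even reflection of $v$ is harmonic in $Q\cap B_{1/4}$. Its first order Taylor polynomial $\ell$ at $0$ has coefficients bounded by $C$, and
\begin{equation}\label{eq:taylor}
\vartheta^{-n}\int_{Q^-\cap B_\vartheta}\big(\vartheta^{-2}(v-\ell)^2+|D(v-\ell)|^2\big)\le C\vartheta^2 .
\end{equation}

\emph{Step 2: The height does not concentrate at the wall.} Let $\zeta\in C^1_c(B_{3/4})$ be nonnegative and equal to $1$ on $B_{1/2}$. Let $\chi\in C^1([0,\infty))$ satisfy $\chi(t)=t$ on $[0,\varrho]$, $0\le\chi'\le1$ and $\chi\le2\varrho$. The field $X=\zeta f_i^2\chi(t)e_1$ vanishes on the wall, so \eqref{eq:fv} gives
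\[
\int\zeta f_i^2\chi'|\nabla t|^2\,d\mu_i\le C\varrho E_i+o(E_i).
\]
Moreover, by Lemma \ref{lem:flat}(1),
\[
|\nabla t|^2+|\nabla f_i|^2=2-(\nu\cdot e_1)^2-(\nu\cdot\nu_{Q_i})^2\ge1-|e_1\cdot\nu_{Q_i}|\ge\alpha .
\]
As $\int\zeta f_i^2|\nabla f_i|^2d\mu_i=o(E_i)$, we conclude that
\begin{equation}\label{eq:nonc}
\limsup_{i\to\infty}E_i^{-1}\int_{B_{1/2}\cap\{t<\varrho\}}f_i^2\,d\mu_i\le C\varrho .
\end{equation}

\emph{Step 3: The tilt does not concentrate at the wall.} Take $\psi=\zeta^2f_i$ in \eqref{eq:harm}, where now $\zeta\in C^1_c(B_{1/4})$. The right side is $o(E_i)$. Using \eqref{eq:nonc} to pass to the limit, and then the equation for $v$, we find
\[
E_i^{-1}\int\zeta^2|\nabla f_i|^2\,d\mu_i\longrightarrow-2\int_{Q^-}\zeta v\,Dv\cdot D\zeta=\int_{Q^-}\zeta^2|Dv|^2 .
\]
Thus no part of the measures $E_i^{-1}|\nabla f_i|^2\mu_i$ concentrates on the wall in $B_{1/4}$.

Extend $\ell$ to be constant along $\nu_Q$, and let $P'_i=\{f_i-\sqrt{E_i}\,\ell=0\}$. The gradient of the affine function $f_i-\sqrt{E_i}\,\ell$ has length tending to one. By Steps 1--3, $E_i^{-1}\cE(P'_i,0,\vartheta)$ converges to the left side of \eqref{eq:taylor}. This proves the theorem.
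\end{proof}

\section{Regularity and main theorems}\label{sec:main}

\subsection{Regularity near a hyperplane}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $r_0$ be given by Lemma \ref{lem:red} with $\alpha'=\alpha/2$, and put $\gamma=r_0/400$. We use the previous sections with $\alpha'$ in place of $\alpha$. Here $o(1)$ refers to $\delta\to0$.

\emph{Step 1: Decay at boundary points.} Let $\xi\in\Gamma\cap B_{r_0}$. Apply Lemma \ref{lem:flat} to $V_{\xi,r_0}$ and the image of $P$. It shows that the excess $e_0$ of $V_{\xi,r_0/2}$ in $B_1$, relative to the image of $P$, is $o(1)$ uniformly in $\xi$. Fix $\vartheta<1/8$ with $2C_0\vartheta\le1$, and let $V^k=V_{\xi,\vartheta^kr_0/2}$. By \eqref{eq:scale}, there is $\kappa=o(1)$, independent of $\xi$, with $e_0+\Lambda\le\kappa^2$ and $\Lambda(V^k)\le\vartheta^k\kappa^2$. Theorem \ref{thm:decay} and induction give planes relative to which the excess of $V^k$ in $B_1$ is at most $\vartheta^k\kappa^2$.

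For any two planes and a suitable choice of orientations, the lower bound in Theorem \ref{thm:DEGL}(a) and the triangle inequality give
\begin{equation}\label{eq:compare}
r^{-2}|f_Q(\xi)-f_{Q'}(\xi)|^2+|\nu_Q-\nu_{Q'}|^2\le C\big(\cE(Q,\xi,r)+\cE(Q',\xi,r)\big).
\end{equation}
Hence, in the original coordinates, the planes converge geometrically to a plane $P_\xi$ with
\begin{equation}\label{eq:decay}
\cE(P_\xi,\xi,r)\le C\kappa^2r\quad(0<r\le r_0/4),\qquad|\nu_{P_\xi}-\nu_P|\le C\kappa .
\end{equation}
In particular $\xi\in P_\xi$. Lemma \ref{lem:flat} now applies to $V_{\xi,r}$ and the image of $P_\xi$ for every $r\le r_0/8$. Its errors are $o(1)$ uniformly in $r$, and they tend to zero as $r\to0$. We refer to this as \emph{flatness at $\xi$}.

\emph{Step 2: Interior points.} Let $x\in(M\setminus\Gamma)\cap B_{4\gamma}$, let $\xi$ be a nearest point of $\Gamma$, and put $R=|x-\xi|\le|x|$. By flatness at $\xi$, the point $x$ is within $o(1)R$ of $P_\xi^-$ and at distance at least $R/2$ from $P_\xi\cap\R^n$. Therefore $t(x)\ge2cR$ for some $c>0$, and Allard's theorem applies in $B_{2cR}(x)$. It shows that in $B_{cR}(x)$ the varifold $V_I$ is a multiplicity-one graph with
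\[
|\nu-\nu_{P_\xi}|\le C\kappa R^{1/2},\qquad[\nu]_{C^{1/2}}\le C\kappa .
\]
Set $\nu(\xi)=\nu_{P_\xi}$ on $\Gamma$. By \eqref{eq:compare} and \eqref{eq:decay}, $|\nu(\xi)-\nu(\xi')|\le C\kappa|\xi-\xi'|^{1/2}$ on $\Gamma\cap B_{8\gamma}$. It follows that for all $x,x'\in M\cap B_{4\gamma}$
\begin{equation}\label{eq:holder}
|\nu(x)-\nu(x')|\le C\kappa|x-x'|^{1/2},\qquad|(x-x')\cdot\nu_P|\le o(1)|x-x'| .
\end{equation}
Indeed, if $|x-x'|<cR/2$, use the graph just found. Otherwise both points lie within $C|x-x'|$ of $\Gamma$, and we use the estimates and the flatness at their nearest points in $\Gamma$.

\emph{Step 3: The graph.} Choose coordinates with $P\cap\R^n=\{x_1=h=0\}$. By \eqref{eq:holder}, $M\cap B_{4\gamma}$ is the graph of a Lipschitz function $u$ over a subset of $P$. Likewise $\Gamma\cap B_{4\gamma}$ is a Lipschitz graph $h=w(y)$ over a set which is relatively closed in $B'_{3\gamma}$ and $o(1)$-dense there.

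This set contains $B'_{2\gamma}$. Otherwise a small open ball in its complement would touch it at some point $\pi(\xi)$. But flatness at $\xi$, at small scales, produces points of $\Gamma$ which project into that ball. Flatness also shows that $w$ is differentiable, with tangent plane $P_\xi\cap\R^n$ at $\xi$. So $|w|_{C^{1,1/2}}\le C\kappa$.

The projection of $\Gamma$ thus divides $P\cap B_{2\gamma}$ into two components. The projection of $M\setminus\Gamma$ is open and relatively closed in their union. By flatness at $0$, it is exactly the component which approximates $P^-$. By \eqref{eq:holder}, $u$ is $C^{1,1/2}$ up to the boundary of this component, with norm at most $C\kappa$. Extend $u$ to $P\cap B_\gamma$ with comparable norm. On the extended graph, $x_1$ is strictly increasing in the direction of the outer conormal of $P^-$ and vanishes on $\Gamma$. Hence the graph is transverse to the wall, and $M=\graph_P(u)\cap\{x_1\le0\}$ in $B_\gamma$.

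\emph{Step 4: The angle.} Now $\eta$ is the classical conormal, which is continuous. Near a point of $\Gamma\cap\{b\ne0\}$, the function $1_S$ is constant on each side of $\Gamma$. So near that point $\partial^*S$ is either empty or all of $\Gamma$, and by \eqref{eq:eta} the angle is accordingly $\pi/2$ or $\beta$. By \eqref{eq:eta} and continuity, the tangential part of $\eta$ has length at most $|b|$ everywhere. So the angle is $\pi/2$ where $b=0$.
\end{proof}

\subsection{The singular set}

Fix $\alpha$ and $d$ as in Theorem \ref{thm:B}. Choose $\alpha'<\alpha$, with $\alpha'>1/4$ if $\alpha>1/4$. Let $\gamma=\delta=r_0$ be given by Lemma \ref{lem:red}.

By a \emph{limit} we mean a limit $W+b_\infty[S_\infty]$, as in Theorem \ref{thm:DEGL}, of $\alpha'$-admissible varifolds $V_i$. If $d=n-3$ and $\alpha\le1/4$, we also require that the $V_i$ have no triple junctions. Let $W^*$ be the reflection of $W$ in the wall, and put
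\[
\widetilde W=W+W^*+2b_\infty[S_\infty]+2(b_\infty)_-[\R^n].
\]
This is a nonnegative stationary varifold. Its density ratios at points of the wall are at most $2(1-\alpha')$. By a diagonal argument, a tangent cone of a limit at a point of the wall is again a limit.

\begin{lemma}\label{lem:cones}
Consider a limit of varifolds $V_i$, and points $\xi_i\in\Gamma_i$ with $\xi_i\to\xi\in B_1$. Suppose some tangent cone of $\widetilde W$ at $\xi$ is invariant along a $(d+1)$-dimensional subspace of $\R^n$. Then $\xi_i$ is regular for large $i$.
\end{lemma}

\begin{proof}
Let $\mathbf C$ be the corresponding tangent cone of $W$. It is nonzero by Theorem \ref{thm:DEGL}(a), and its density at the vertex is less than one. It suffices to show that $\mathbf C$ is a half-hyperplane. For then, by Hausdorff convergence of supports, Theorem \ref{thm:A} applies to $V_i$ in $B_r(\xi_i)$ for some small $r$ and all large $i$.

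If $d=n-2$, then $\mathbf C$ is a sum of half-hyperplanes. Each contributes density $1/2$, so there is only one.

If $d=n-3$, then $\mathbf C=\mathbf C_0\times\R^{n-2}$. The link of $\mathbf C_0$ is a stationary integral $1$-varifold in an open hemisphere of $S^2$, hence a locally finite geodesic network \cite{AA}. The density of the doubled cone is largest at its vertex. So the link has density at most $2(1-\alpha')<2$ everywhere, and each of its vertices is a triple point. There are no vertices if $\alpha'>1/4$.

Suppose instead that $\mathbf C$ is a limit of varifolds without triple junctions, and that the link has a vertex. A small disc transverse to the corresponding edge of $\mathbf C$ has boundary crossing $\mathbf C$ three times. By Allard's theorem the same is true for the approximating varifolds. By Lemma \ref{lem:parity} they have points of $J$ arbitrarily close to the disc. By upper semicontinuity these points eventually have density less than two, so they are triple junctions. This is a contradiction.

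The link is therefore a union of half great circles, each of length $\pi$. Its total length is less than $2\pi$, so there is only one.
\end{proof}

Let $V$ be as in Theorem \ref{thm:B}, and put $\Sigma=\sing_\partial V\cap B_\gamma$. Say that $\xi\in\Sigma$ is \emph{$\lambda$-pinched at scale $r$} if
\[
r\le\lambda\qquad\text{and}\qquad\Theta^g(\xi,20r)-\Theta^g(\xi,\lambda r)\le\lambda .
\]

\begin{lemma}\label{lem:split}
Given $\varrho\in(0,1)$, there is $\lambda(n,\alpha,\varrho)\in(0,r_0/20)$ with the following property. If $\xi\in\Sigma$ is $\lambda$-pinched at scale $r$, then $d\ge0$, and the points of $\Sigma\cap B_r(\xi)$ which are $\lambda$-pinched at scale $r$ lie within $\varrho r$ of an affine $d$-plane. If $d=0$, then $\Sigma\cap B_r(\xi)\subset B_{\varrho r}(\xi)$.
\end{lemma}

\begin{proof}
Take counterexamples with $\lambda\to0$. By Lemma \ref{lem:red} and \eqref{eq:scale}, a subsequence of the varifolds $V_{\xi,20r}$ has a limit. If pinched points converge in these coordinates to $z$, then $|z|\le1/10$. By \eqref{eq:mono}, $\widetilde W$ has constant density ratios about $z$ at radii less than one, so it is a cone with vertex $z$ in $B_1(z)$. This holds in particular for $z=0$. A stationary cone has its largest density at the vertex. Hence the densities at $0$ and $z$ agree, and $\widetilde W$ is invariant along $z$.

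If the first assertion fails, we can choose successively $d+1$ pinched points, each at distance at least $\varrho r$ from the affine span of $\xi$ and the previous ones. (If $d=-1$, we choose none.) Their limits are linearly independent. By Lemma \ref{lem:cones}, $\xi$ is then regular, which is a contradiction.

If the second assertion fails, singular points converge to some $z\in\R^n$ with $0<|z|\le1/10$. Every tangent cone of $\widetilde W$ at $z$ is invariant along $z$. This again contradicts Lemma \ref{lem:cones}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\varrho\le1/2$, and let $\lambda$ be given by Lemma \ref{lem:split}. The intervals $[\lambda\varrho^k,20\varrho^k]$ have bounded overlap. So by \eqref{eq:mono}, each $\xi\in\Sigma$ is $\lambda$-pinched at scale $\varrho^k$ for all but at most $N(n,\alpha,\varrho)$ indices $k\ge0$. In particular $\Sigma=\emptyset$ if $d<0$.

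Let $d=0$, and take $\varrho=1/2$. Around each of its points, $\Sigma$ meets at most $N$ of the annuli $B_{2^{-k}}\setminus B_{2^{-k-1}}$. Consider a subset of $\Sigma$ of diameter $\ell>0$ which is finite. Each of its points is at distance at least $\ell/2$ from another. Split it into $C(n)$ pieces of diameter less than $\ell/4$. Each piece has the annulus property with $N-1$ in place of $N$. By induction, $\Sigma$ has at most $C(n)^N$ points.

Let $d>0$ and $K\ge1$. Following \cite{CN}, sort the points of $\Sigma$ by their sets of exceptional indices in $\{0,\dots,K-1\}$. There are at most $(K+1)^N$ classes. Cover a class inductively by balls of radius $\varrho^k$ centered in it. In passing from $k$ to $k+1$, each ball is replaced by at most $C(n)\varrho^{-n}$ balls if $k$ is exceptional. Otherwise Lemma \ref{lem:split} shows that $C(n)\varrho^{-d}$ balls suffice. So $\Sigma$ is covered by
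\[
(K+1)^N\big(C(n)\varrho^{-n}\big)^N\big(C(n)\varrho^{-d}\big)^K
\]
balls of radius $\varrho^K$. Choose $\varrho$ with $C(n)\le\varrho^{-\eps/2}$. This number is then at most $C(n,\alpha,\eps)\varrho^{-K(d+\eps)}$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $\hT(\xi)<1$. After a linear change of variables making $g(\xi)$ Euclidean, and a dilation about $\xi$, the hypotheses of Theorem \ref{thm:B} hold for some $\alpha>0$. Countably many of the resulting neighborhoods cover $\Gamma\cap\{\hT<1\}$. This gives the first part.

For the second part, it suffices to check that the reduced boundary of a set has no triple junction. At such a point, Allard's theorem would give a small circle crossing $M$ transversally at exactly three points of multiplicity one. The characteristic function of the set would then change value exactly three times along the circle, which is impossible.
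\end{proof}

\section{Appendix: a maximal inequality}

The following lemma combines two classical ideas. The first is the comparison of subordinated kernels with ergodic means of the heat semigroup, as in Stein \cite{Ste}. The second is Hopf's maximal ergodic inequality, for which we follow Garsia's proof \cite{Gar}. We give the details because the constants matter.

\begin{lemma}\label{lem:max}
Let $Z'\subset Z\subset\R^{n-1}$ be Borel sets of finite measure. Let $\rho$ be a finite signed measure with $\rho\ge-1_Z\,dy$. Suppose that for each $y\in Z'$ there is $t>0$ such that the kernels \eqref{eq:kernels} satisfy
\[
\Big(\sP_t+\frac1{\sqrt3}\sK_t\Big)*(\rho+dy)\,(y)\ge1.95 .
\]
Then $\rho(\R^{n-1})\ge\frac1{50}|Z'|-|Z\setminus Z'|$.
\end{lemma}

\begin{proof}
Let $G_z(y)=(4\pi z)^{-(n-1)/2}e^{-|y|^2/4z}$ be the heat kernel. For $m=1/2$ and $m=1$ define probability densities on $(0,\infty)$ by
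\[
w_m(z)=\frac{c_m}z\Big(\frac{t^2}{4z}\Big)^me^{-t^2/4z},\qquad c_{1/2}=\pi^{-1/2},\quad c_1=1 .
\]
Then $\int_0^\infty w_m(z)G_z\,dz$ is a probability density proportional to $(t^2+|y|^2)^{-m-(n-1)/2}$. So it equals $\sP_t$ for $m=1/2$ and $\sK_t$ for $m=1$.

The function $w_m$ increases up to $z_m=t^2/(4m+4)$ and decreases afterwards. Its least nonincreasing majorant therefore has integral at most
\[
1+z_mw_m(z_m)=1+c_m(m+1)^me^{-m-1}.
\]
This is less than $1.155$ for $m=1/2$ and less than $1.271$ for $m=1$. Hence $w_{1/2}+w_1/\sqrt3$ has a nonincreasing majorant with integral less than $1.9$. Such a majorant is a superposition of the functions $1_{(0,T)}$. Put $\lambda=1/50$. Since $\rho+dy\ge0$ and $1.95/1.9>1+\lambda$, each $y\in Z'$ satisfies
\begin{equation}\label{eq:erg}
\int_0^T\big(G_z*\rho(y)-\lambda\big)\,dz>0\qquad\text{for some }T>0 .
\end{equation}

For $\eps>0$ define
\[
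U_N=\sum_{i=1}^N(G_{i\eps}*\rho-\lambda),\qquad U=\max_{0\le N\le\eps^{-2}}U_N,\qquad A_\eps=\{U>0\}.
\]
Then $U$ is nonnegative and integrable, and $|A_\eps|<\infty$. Since $U_N=G_\eps*\rho-\lambda+G_\eps*U_{N-1}$ for $N\geq1$, we have
\[
U\le G_\eps*\rho-\lambda+G_\eps*U\qquad\text{on }A_\eps .
\]
Integrate over $A_\eps$ and use $\int_{A_\eps}G_\eps*U\le\int U=\int_{A_\eps}U$. This gives $\int_{A_\eps}G_\eps*\rho\ge\lambda|A_\eps|$, and therefore
\[
\rho(\R^{n-1})\ge\lambda|A_\eps|-\int_{\R^{n-1}\setminus A_\eps}G_\eps*1_Z .
\]
The integrand in \eqref{eq:erg} is continuous for $z>0$ and bounded below. Fatou's lemma, applied to its Riemann sums, shows that each $y\in Z'$ lies in $A_\eps$ for all small $\eps$. Also $G_\eps*1_Z\to1_Z$ in $L^1$. Letting $\eps\to0$ proves the lemma.
\end{proof}

\end{document}
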